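\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\FC}{\mathbb{T}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\be}{\mathbf{e}}
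\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}

\title{Recognition and Minimum Representations of\\ Matroid Horn Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matroid Horn functions are the Boolean functions whose true sets are the flats of a matroid. B\'erczi, Boros and Makino characterized them in several ways and left two questions open: how hard it is to recognize them, and how many circuits are needed to represent a uniform matroid.

We answer both questions. Deciding whether a definite Horn CNF represents a matroid Horn function is coNP-complete, even for circular CNFs with at most four literals in each clause. For every $r\geq 2$ and all sufficiently large $n$, the least number of circuits representing the rank-$r$ uniform matroid on $n$ elements is exactly $\lceil \binom{n}{r}/(r+\frac12)\rceil$. This proves a conjecture of the same authors in exact form. The formula also gives the stopping redundancy of all MDS codes of dimension $r$ and large length, confirming conjectures of Schwartz and Vardy and of Han and Siegel in this range.
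\end{abstract}

%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}
%%%%%%%%%%%%%%%%

Every element of a circuit of a matroid is spanned by the other elements of that circuit. These implications define a Horn function, called a \emph{matroid Horn} function by B\'erczi, Boros and Makino~\cite{BBM}. Building on their theory of hypergraph Horn functions~\cite{BBMh}, they characterized the class through minimal keys, true sets, prime implicates and implicate-duality, and studied its shortest representations. Their paper ends with two questions, which are the subject of this work.

The first question asks for the complexity of deciding whether a definite Horn CNF represents a matroid Horn function. The characterizations of~\cite{BBM} do not answer it, as they involve families that may be exponentially larger than the input. Among related problems, modularity of the lattice of true sets can be tested in polynomial time by a result of Herrmann and Wild~\cite{HW}, while Bichoupan~\cite{Bichoupan} showed that recognizing convex geometries is coNP-complete. More recently, Babin~\cite{Babin} proved that it is coNP-complete to check the completeness of a list of characteristic models, and Zhu~\cite{Zhu} proved the hardness of listing the maximal nontrivial true sets of a hypergraph Horn function. We show that recognizing matroid Horn functions is coNP-complete, already for CNFs formed from the circuits of size at most four of a binary matroid. The proof also shows that the unique minimum representation of a simple binary matroid, described in~\cite{BBM}, cannot be computed in output-polynomial time unless $\mathrm{P}=\mathrm{NP}$.

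The second question concerns the least number $|\bM|_C$ of circuits that represent the uniform matroid $\bM$ of rank $r$ on $n$ elements. It was shown in~\cite{BBM} that
\[
\binom nr\Big/\Big(r+\frac12\Big)\ \leq\ |\bM|_C\ \leq\ 2\,c(n,r+1,r)
\]
for $n\geq r+2$, where $c(n,r+1,r)$ is the least number of $(r+1)$-sets covering all $r$-sets. The authors conjectured that the lower bound is tight up to an error of $O(n^{r-1})$, and proved this for $r=2$. The same quantity appeared earlier in coding theory, as the \emph{single-exclusion number} $S(n,n-r-1)$ of Han and Siegel~\cite{HS}. For fixed $r\geq3$, the best previous upper bound that we know of is $\frac1r\binom nr+O(n^{r-1})$, due to Han, Siegel and Roth~\cite{HSR}. We prove that for every $r\geq2$ and all large $n$, the lower bound, rounded up, is the exact value.

Single-exclusion numbers were introduced to bound the stopping redundancy of MDS codes. Schwartz and Vardy~\cite{SV} conjectured that this parameter depends only on the length and the minimum distance of the code, and Han and Siegel~\cite{HS} conjectured that it equals the single-exclusion number. By~\cite{HSR}, these statements hold for minimum distance at most five, and they hold asymptotically when the distance is $o(\sqrt n)$, or when the dimension is $o(\sqrt n)$ and tends to infinity. Our result gives both of them exactly for every fixed dimension $r\geq2$ and all large lengths.
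\medskip

Section~\ref{sec:preliminaries} collects the definitions and states the decomposition theorem of Keevash on which our construction relies. Section~\ref{sec:recognition} treats the recognition problem, and Section~\ref{sec:representation} treats uniform matroids and MDS codes; these two sections are independent of each other. Section~\ref{sec:conclusions} lists what remains open.

%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:preliminaries}
%%%%%%%%%%%%%%%%

\paragraph{Basic notation.}

We write $[k]=\{1,\dots,k\}$, and $\bF_q$ is the field of order $q$. In Section~\ref{sec:representation}, $X+y$ and $X-y$ stand for $X\cup\{y\}$ and $X\setminus\{y\}$.

\paragraph{Horn functions.}

We regard a Boolean function on a finite variable set $V$ as a function of the subsets of $V$. A set $X$ satisfies the \emph{definite Horn clause} $B\to v$ unless $B\subseteq X$ and $v\notin X$. A conjunction of such clauses is a \emph{definite Horn CNF}, and the function $h$ that it represents is \emph{definite Horn}. The sets $X$ with $h(X)=1$ are called \emph{true} or \emph{closed}. Each set $X$ lies in a smallest closed set $\FC_h(X)$, which forward chaining finds in polynomial time. We call $X$ a \emph{key} if $\FC_h(X)=V$.

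The \emph{circular CNF} of a hypergraph $\cH\subseteq2^V$ is
\[
\Phi_\cH=\bigwedge_{H\in\cH}\ \bigwedge_{v\in H}\big((H\setminus\{v\})\to v\big).
\]
Thus $X$ is closed for $\Phi_\cH$, or briefly for $\cH$, if and only if no $H\in\cH$ has $|H\setminus X|=1$.

\paragraph{Matroids.}

For background we refer to~\cite{Oxley}. A matroid $\bM=(V,\cC)$ with circuit family $\cC$ defines the \emph{matroid Horn function} $h_\bM=\Phi_\cC$, whose true sets are the flats of $\bM$~\cite{BBM}. By the closure axioms of matroids, a definite Horn function $h$ is matroid Horn if and only if
\begin{equation}\label{eq:exchange}
v\in\FC_h(X\cup\{u\})\setminus\FC_h(X)\quad\text{implies}\quad u\in\FC_h(X\cup\{v\})
\end{equation}
for all $X\subseteq V$ and $u,v\in V$. As in~\cite{BBM}, $|\bM|_C$ is the least size of a family $\cD\subseteq\cC$ with $\Phi_\cD=h_\bM$.

A simple binary matroid is given by a set $V$ of nonzero vectors over $\bF_2$. A \emph{chord} of a circuit $C$ is a vector $x\in V$ that is the sum of a subset $A\subseteq C$ with $2\leq|A|\leq|C|-2$. The chords are exactly the elements of $V\setminus C$ spanned by $C$, so $C$ is \emph{chordless} if and only if it is a flat. Given a chord $x$, the sets $A\cup\{x\}$ and $(C\setminus A)\cup\{x\}$ are shorter circuits whose clauses imply those of $C$. Hence the chordless circuits represent $h_\bM$. In fact the following holds; see also Wild~\cite{Wild}.

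\begin{lemma}[\cite{BBM}]\label{lem:chordless}
For a simple binary matroid $\bM=(V,\cC)$, the chordless circuits form the unique smallest family $\cD\subseteq\cC$ with $\Phi_\cD=h_\bM$.\hfill$\Box$
\end{lemma}

\paragraph{Hypergraph decompositions.}

An \emph{$r$-graph} is a family of $r$-element sets, called \emph{edges}. We consider \emph{typed} $r$-graphs $G$, whose vertex set is partitioned into classes $V_0,\dots,V_t$; the vertices of $V_j$ have \emph{type} $j$. Copies of typed $r$-graphs are always required to preserve types. The \emph{index} of a vertex set $f$ is $\ind(f)=(|f\cap V_0|,\dots,|f\cap V_t|)$, and $\bu_j$ denotes the index of a single vertex of type $j$.

The \emph{degree vector} $\deg_G(f)$ has a coordinate for each index $\bi=(i_0,\dots,i_t)$ with sum $r$, equal to the number of edges of index $\bi$ that contain $f$. We write $\one_\bi$ for the unit vector of this coordinate, and we call $\be(G)=\deg_G(\emptyset)$ the \emph{edge vector} of $G$. The \emph{density} of index $\bi$ is $d_\bi(G)=\be(G)_\bi/\prod_j\binom{|V_j|}{i_j}$. We say that $G$ is \emph{$(\varepsilon,s)$-typical} if for every $j$, every $k\in[s]$ and all distinct $(r-1)$-sets $f_1,\dots,f_k$,
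\begin{equation}\label{eq:typical}
\big|\{v\in V_j\mid f_l\cup\{v\}\in G\text{ for all }l\in[k]\}\big|=(1\pm k\varepsilon)\,|V_j|\prod_{l=1}^k d_{\ind(f_l)+\bu_j}(G).
\end{equation}
We use the following special case of~\cite[Theorem 3.2]{KeevashCol}, which in turn is a case of~\cite[Theorem 7.8]{KeevashII}.

\begin{theorem}[Keevash]\label{thm:keevash}
Let $F$ be a typed $r$-graph on $q$ vertices, let $I$ be the set of indices of its edges, and let $d>0$. There are $\varepsilon>0$ and integers $s,n_1$ with the following property. Suppose that $n\geq n_1$ and that $G$ is an $(\varepsilon,s)$-typical typed $r$-graph such that
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item $n/q\leq|V_j|\leq n$ for every $j$,
\item $d_\bi(G)>d$ for $\bi\in I$, and $d_\bi(G)=0$ for $\bi\notin I$,
\item for every vertex set $f$, the vector $\deg_G(f)$ is an integer combination of vectors $\deg_F(f')$ with $\ind(f')=\ind(f)$.
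\end{enumerate}
Then the edges of $G$ can be partitioned into copies of $F$.\hfill$\Box$
\end{theorem}

%%%%%%%%%%%%%%%%
\section{Recognizing matroid Horn functions}
\label{sec:recognition}
%%%%%%%%%%%%%%%%

The main result of this section answers Question~1 of~\cite{BBM}.

\begin{theorem}\label{thm:recognition}
It is coNP-complete to decide whether a definite Horn CNF represents a matroid Horn function. This remains true for CNFs $\Phi_\cH$ where $\cH$ is the family of circuits of size at most four of a simple binary matroid, given by its vectors.
\end{theorem}

We shall construct a binary matroid that has a chordless circuit of size at least five exactly when a given formula is satisfiable. The first step is a variant of the classical reduction for paths avoiding forbidden pairs~\cite{GMO}. A cycle in a vertex-colored graph is \emph{rainbow} if its vertices have distinct colors.

\begin{lemma}\label{lem:rainbow}
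Given a CNF $\Theta$ with $m\geq3$ clauses, all nonempty, one can construct in polynomial time a vertex-colored simple graph $R$ such that
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item every rainbow cycle of $R$ is induced and has length at least five,
\item $R$ has a rainbow cycle if and only if $\Theta$ is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
Take vertices $z_1,\dots,z_m$, each with a color used nowhere else, and put $z_{m+1}=z_1$. For every occurrence $\lambda$ of a literal in the $j$th clause, join $z_j$ to $z_{j+1}$ by a path $P_\lambda$ with new internal vertices. It has one internal vertex of color $j$, and one of color $\{\lambda,\mu\}$ for each occurrence $\mu$ of the complementary literal.

A cycle consists either of two paths of the same clause or of one path from every clause. Cycles of the first kind are not rainbow. A cycle of the second kind is induced and has length at least $2m$, and it is rainbow if and only if no two of the chosen literals are complementary.
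\end{proof}

Let $W$ be the vertex set of $R$ and let $c\colon W\to U$ be its coloring. Let $q$ be the least power of two greater than $|W|$, and identify $W$ with a set of nonzero elements of $\bF_q$. We view $\Gamma=\bF_q^{10}$ as a vector space over $\bF_2$, so that $|W|^{10}<|\Gamma|\leq(2|W|)^{10}$. As in the construction of BCH codes, give each $a\in W$ the \emph{label} $\gamma(a)=(a,a^2,\dots,a^{10})\in\Gamma$. By the Vandermonde determinant, any ten or fewer distinct labels are linearly independent. We use this in the following form.
\begin{equation}\label{eq:labels}
\text{If a sum of at most ten labels is zero, then each label occurs in it an even number of times.}
\end{equation}

We work in $\bF_2^U\oplus\Gamma$, identifying each color with its unit vector. For distinct $u,v\in U$, a \emph{$uv$-link} is a vector $u+v+g$ with $g\in\Gamma$. Links can be thought of as the edges of a gain graph on $U$, as in the lift matroids of Zaslavsky~\cite{Zaslavsky}. Put $\pi(a)=c(a)+\gamma(a)$. A link is \emph{forbidden} if it equals $\pi(a)+\pi(b)$ for two nonadjacent vertices $a,b$ of different colors. Let $\bM_R$ be the simple binary matroid on
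\[
V=(\Gamma\setminus\{0\})\cup\{\text{links that are not forbidden}\}.
\]
It can be constructed in polynomial time. By \eqref{eq:labels}, the vector $\pi(a)+\pi(b)$ determines the pair $\{a,b\}$ when $a\neq b$. Hence, whenever $c(a)\neq c(b)$,
\begin{equation}\label{eq:adjacent}
\pi(a)+\pi(b)\in V\quad\text{if and only if}\quad ab\text{ is an edge of }R.
\end{equation}

Almost all links are present in $V$, so a long circuit can avoid chords only by having a very special form. The next lemma makes this precise.

\begin{lemma}\label{lem:long}
The matroid $\bM_R$ has a chordless circuit of size at least five if and only if $R$ has a rainbow cycle.
\end{lemma}
\begin{proof}
Let $a_0,\dots,a_{\ell-1}$ be a rainbow cycle, with subscripts modulo $\ell$. By Lemma~\ref{lem:rainbow} it is induced and $\ell\geq5$. The links $\pi(a_{i-1})+\pi(a_i)$ lie in $V$ by \eqref{eq:adjacent}, and their sum is zero. A nonempty proper subset $A$ of them corresponds to $k\geq1$ vertex-disjoint subpaths of the cycle, and its sum has exactly $2k$ nonzero coordinates in $U$. In particular, the $\ell$ links form a circuit. If $k\geq2$, then the sum of $A$ is not in $V$. If $k=1$ and $2\leq|A|\leq\ell-2$, then the sum is $\pi(a_i)+\pi(a_j)$ for two nonadjacent vertices, and so it is forbidden. Thus the circuit is chordless.

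Conversely, let $C$ be a chordless circuit with $|C|\geq5$. The sum of two elements of $C\cap\Gamma$ would be a chord, so $|C\cap\Gamma|\leq1$. Regard each $uv$-link of $C$ as an edge between $u$ and $v$. Since $C$ sums to zero, this gives a nonempty multigraph on $U$ with even degrees. It contains a cycle $Z$, possibly of length two, and the sum $g$ of $Z$ lies in $\Gamma$. If $|Z|\leq|C|-2$, then $g\neq0$ and $g$ is a chord. Therefore either $C=Z$, or $C=Z\cup\{g\}$ with $g\neq0$. Write $Z=\{e_1,\dots,e_\ell\}$, where $\ell\geq4$, $e_i$ is a $u_{i-1}u_i$-link, the colors $u_0,\dots,u_{\ell-1}$ are distinct, and subscripts are modulo $\ell$.

Suppose first that $C=Z\cup\{g\}$. As $|C|\geq5$ and $C$ has no chord, the $u_0u_2$-links $e_1+e_2$ and $e_1+e_2+g$ are both forbidden. Adding them, we see that $g$ is the sum of four labels of vertices colored $u_0$ or $u_2$. The same argument for $e_2+e_3$ shows that $g$ is the sum of four labels of vertices colored $u_1$ or $u_3$. By \eqref{eq:labels}, each label occurs an even number of times among these eight. The two groups use different colors, so the same is true within the first group. This gives $g=0$, a contradiction.

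Hence $C=Z$ and $\ell\geq5$. Put $p_i=u_0+e_1+\dots+e_i$; this is well defined for $i\in\bZ_\ell$ and lies in $u_i+\Gamma$. Let $J$ be the graph on $\bZ_\ell$ in which $i$ and $j$ are adjacent when $j-i\notin\{0,\pm1\}$. For an edge $ij$ of $J$, the link $p_i+p_j$ is the sum of at least two and at most $\ell-2$ elements of $C$, so it is forbidden. Thus there are vertices $a_{ij}$ and $a_{ji}$, of colors $u_i$ and $u_j$ respectively, such that
\begin{equation}\label{eq:diagonal}
p_i+p_j=\pi(a_{ij})+\pi(a_{ji}).
\end{equation}

We claim that $a_{ij}$ does not depend on $j$. The neighbors of $i$ in $J$ are $i+2,\dots,i+\ell-2$, so it is enough to compare two successive neighbors $j$ and $j+1$. The edges joining them to $i$ lie on a common cycle of $J$ of length at most five. Indeed, if $\ell=5$ then $J$ itself is a $5$-cycle, and if $\ell\geq6$ then any $k\notin\{i,j-1,j,j+1,j+2\}$ gives the cycle $i,j,k,j+1$. Summing \eqref{eq:diagonal} along this cycle, we obtain at most ten labels with sum zero. The only terms of color $u_i$ are those of $a_{ij}$ and $a_{i,j+1}$, so these two vertices coincide by \eqref{eq:labels}. This proves the claim.

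Write $a_i$ for the common value of the $a_{ij}$. By \eqref{eq:diagonal}, $p_i+\pi(a_i)=p_j+\pi(a_j)$ for every edge $ij$ of $J$. Since $J$ is connected, this holds for all $i$ and $j$. Consequently $\pi(a_{i-1})+\pi(a_i)=p_{i-1}+p_i=e_i\in V$ for every $i$. By \eqref{eq:adjacent}, the vertices $a_0,\dots,a_{\ell-1}$ form a rainbow cycle.
\end{proof}

A long chordless circuit prevents the short circuits from representing $\bM_R$. The following lemma will ensure that they cannot represent any other matroid either.

\begin{lemma}\label{lem:key}
If $\cH$ contains all $3$-element circuits of $\bM_R$, then some independent set of $\bM_R$ is a key of $\Phi_\cH$.
\end{lemma}
\begin{proof}
Fix $w\in U$. Fewer than $|W|^2<|\Gamma|$ links are forbidden, so for each $u\in U\setminus\{w\}$ we can choose a $wu$-link in $V$. Together with a basis of $\Gamma$, these links form an independent set. Let $X$ be its closure with respect to $\Phi_\cH$. If $x,y\in X$ and $x+y\in V$, then $x+y\in X$. Hence $X$ contains $\Gamma\setminus\{0\}$, and then also every $wu$-link of $V$.

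Let $e\in V$ be a $uv$-link with $u,v\neq w$. As $x$ runs over all $wu$-links, we obtain $|\Gamma|$ disjoint pairs $\{x,x+e\}$, each consisting of a $wu$-link and a $wv$-link. One of these pairs contains no forbidden link. That pair lies in $X$, and so $e\in X$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:recognition}}]
A triple $X,u,v$ violating \eqref{eq:exchange} can be verified by forward chaining, so the problem is in coNP.

For the hardness, take a CNF $\Theta$ as in Lemma~\ref{lem:rainbow}, and construct $R$, $\bM_R$ and the family $\cH$ of circuits of $\bM_R$ of size at most four. This takes polynomial time. We show that $h=\Phi_\cH$ is matroid Horn if and only if $\Theta$ is unsatisfiable.

If $\Theta$ is unsatisfiable, then $\cH$ contains every chordless circuit by Lemmas~\ref{lem:rainbow} and~\ref{lem:long}. Hence $h=h_{\bM_R}$ by Lemma~\ref{lem:chordless}.

If $\Theta$ is satisfiable, then $\bM_R$ has a chordless circuit $C$ of size $\ell\geq5$. Every subset $X\subseteq C$ is a true set of $h$. Indeed, a circuit $H$ with $|H\setminus X|=1$ lies in the flat $C$, so $H=C\notin\cH$. Thus there is a strictly increasing chain of true sets from $\emptyset$ to $C$ with $\ell$ steps. Let $\rho$ be the rank of $\bM_R$. As $C$ is a flat of rank $\ell-1$ and all flats are true sets of $h$, the chain extends to $V$ with $\rho-\ell+1$ further steps. If the true sets of $h$ were the flats of a matroid, that matroid would therefore have rank at least $\rho+1$. By Lemma~\ref{lem:key} it would also have a spanning set of size at most $\rho$, which is impossible.
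\end{proof}

The same construction shows that the minimum representation in Lemma~\ref{lem:chordless} is hard to find even when it is small.

\begin{corollary}\label{cor:listing}
It is NP-complete to decide whether a simple binary matroid, given by its vectors, has a chordless circuit of size at least five. Unless $\mathrm{P}=\mathrm{NP}$, its chordless circuits cannot be listed in time polynomial in the combined size of the input and the output.
\end{corollary}
\begin{proof}
Gaussian elimination tests whether a set is both a circuit and a flat, so the first statement follows from Lemmas~\ref{lem:rainbow} and~\ref{lem:long}. Given an output-polynomial listing algorithm, run it for the time allowed for $|V|^4$ sets of size at most four. There is no larger chordless circuit if and only if the algorithm stops within this time and lists none. This would decide the first problem in polynomial time.
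\end{proof}

\begin{remark}
In the proof of Theorem~\ref{thm:recognition}, the empty set and all singletons are true sets of $h$. For such a function, the lattice of true sets is upper semimodular if and only if it is geometric, that is, if and only if $h$ is matroid Horn. Hence testing upper semimodularity of a lattice given by implications is coNP-hard, in contrast with modularity~\cite{HW}.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Minimum representations}
\label{sec:representation}
%%%%%%%%%%%%%%%%

In this section $\bM$ is the uniform matroid of rank $r$ on an $n$-element set $V$. Its circuits are the $(r+1)$-subsets of $V$, and the true sets of $h_\bM$ are $V$ and the sets of size less than $r$. For $r=1$, a representation by circuits is a connected graph on $V$, so $|\bM|_C=n-1$. From now on we assume that $r\geq2$. The next theorem answers Question~2 of~\cite{BBM} and proves the conjecture stated there.

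\begin{theorem}\label{thm:uniform}
For every $r\geq2$ there is an $n_0(r)$ such that the rank-$r$ uniform matroid $\bM$ on $n\geq n_0(r)$ elements satisfies
\[
|\bM|_C=\left\lceil\frac{2}{2r+1}\binom nr\right\rceil.
\]
Moreover, no hypergraph $\cH$ with fewer hyperedges, of whatever sizes, has $\Phi_\cH=h_\bM$.
\end{theorem}

The lower bound is the token argument of~\cite{BBM}, with one additional step for hyperedges that are not circuits.

\begin{lemma}\label{lem:lower}
If $n\geq r+2$ and $\Phi_\cH=h_\bM$, then $\binom nr\leq(r+\frac12)|\cH|$.
\end{lemma}
\begin{proof}
Sets of size less than $r$ are true, so every nonempty hyperedge has size at least $r+1$. Sets of size $r$ are false, so each of them lies in a hyperedge of size $r+1$. Call a hyperedge of size $r+1$ \emph{isolated} if it shares no $r$-set with another hyperedge of this size. Suppose that $x$ of these hyperedges are isolated and $y$ are not. Let each $r$-set divide one token equally among the hyperedges of size $r+1$ that contain it. This gives $\binom nr\leq(r+1)x+(r+\frac12)y$.

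An isolated hyperedge $B$ is a false set, so $|H\setminus B|=1$ for some $H\in\cH$. As $B$ is isolated, $|H|=r+2$ and $B\subseteq H$. Any two $(r+1)$-subsets of $H$ share an $r$-set, so $H$ contains no other isolated hyperedge. Thus $|\cH|\geq2x+y$, and the lemma follows.
\end{proof}

For the upper bound we cover the $r$-sets exactly by pairs of circuits sharing an $r$-set. For large $n$ with $2r+1\mid\binom nr$, such a cover exists by the theorem of Glock, K\"uhn, Lo and Osthus on $F$-designs~\cite{GKLO}, but it may have many unwanted closed sets. We therefore begin with an explicit part, the \emph{core}, from which forward chaining will reach all of $V$. The remaining $r$-sets are then partitioned into \emph{gadgets}, each of which leads into the core.

\subsection{The core}

A \emph{diamond} $D=(S;a,b)$ consists of an $r$-set $S$, its \emph{spine}, and two further vertices $a,b$, its \emph{tips}. Its \emph{blocks} are $S+a$ and $S+b$, and its \emph{edges} are the $2r+1$ sets of size $r$ contained in a block. No edge contains both tips. A \emph{packing} is a family of edge-disjoint diamonds. We call a set closed for a packing if it is closed for the hypergraph of its blocks. A closed set that contains an edge of a diamond contains all $r+2$ vertices of that diamond.

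The \emph{chain} on a sequence $x_1,\dots,x_{r+2k}$ of distinct vertices consists of the diamonds
\begin{equation}\label{eq:chain}
D_j=(\{x_{2j-1},\dots,x_{2j+r-2}\};\,x_{2j+r-1},\,x_{2j+r}),\qquad j\in[k].
\end{equation}
The first vertex of any edge of $D_j$ is $x_{2j-1}$ or $x_{2j}$, so a chain is a packing. The spine of $D_{j+1}$ consists of vertices of $D_j$. Hence a closed set that contains an edge of $D_j$ contains every $x_i$ with $i\geq2j-1$.

Put $t=4r+6$. We define a packing $\cQ$ on $[t]$ as follows. Take the diamonds \eqref{eq:chain} for $j\in[t/2]$, with $x_i=i$ read modulo $t$. They are still edge-disjoint, since $t>2(r+1)$ and so each of their edges has a well-defined first vertex in the cyclic order. Add the diamond
\[
\big(\{1,\dots,r-2\}\cup\{2r+2,\,3r+4\};\ r-1,\ r\big).
\]
Each of its edges contains two vertices at cyclic distance greater than $r+1$, so it shares no edge with the previous diamonds. Its vertex set contains $[r]$, the spine of $D_1$. Thus $\cQ$ is a packing with $t+2$ blocks, and the only closed set that contains an edge of $\cQ$ is $[t]$.

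Let $p$ be a prime and let $V_1,\dots,V_t$ be disjoint sets of size $p$. A \emph{core edge} is an $r$-set that, for some edge $e$ of $\cQ$, has one vertex in each $V_j$ with $j\in e$. In particular, every set meeting all of $V_1,\dots,V_r$ contains a core edge.

\begin{lemma}\label{lem:core}
There is a packing $\cP_1$ whose edges are exactly the core edges, such that every closed set containing a core edge contains $V_1\cup\dots\cup V_t$.
\end{lemma}
\begin{proof}
Identify $V_j$ with $\{j\}\times\bF_p$. Since $\cQ$ has more blocks than vertices, we can choose constants $c_B\in\bF_p$ for which the system
\begin{equation}\label{eq:system}
\sum_{j\in B}\xi_j=c_B\qquad\text{for all blocks $B$ of $\cQ$}
\end{equation}
has no solution $\xi\in\bF_p^t$. For each diamond $D\in\cQ$, and each assignment $\xi$ of values to its vertices that satisfies the equations of its two blocks, put into $\cP_1$ the copy of $D$ on the vertices $(j,\xi_j)$. Arbitrary values on one edge of $D$ extend uniquely to such an assignment. Hence every core edge is covered exactly once.

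Let $X$ be closed for $\cP_1$ and contain a core edge, and put $X_j=\{\xi\in\bF_p\mid(j,\xi)\in X\}$. For each block $B$ of $\cQ$ and each $j\in B$, we have the sumset inclusion
\begin{equation}\label{eq:sumset}
X_j\supseteq c_B-\sum_{l\in B-j}X_l.
\end{equation}
The set of those $j$ with $X_j\neq\emptyset$ is therefore closed for $\cQ$. It contains an edge, so it is $[t]$. Now \eqref{eq:sumset} gives $|X_j|\geq|X_l|$ whenever $j$ and $l$ lie in a common block, so all the sets $X_j$ have the same size $\sigma\geq1$. As $r\geq2$, the Cauchy--Davenport inequality $|A+A'|\geq\min\{p,|A|+|A'|-1\}$ and \eqref{eq:sumset} give $\sigma\geq\min\{p,2\sigma-1\}$. Thus $\sigma=1$ or $\sigma=p$. In the first case the singletons $X_j$ would solve \eqref{eq:system}. Hence $\sigma=p$.
\end{proof}

\subsection{Gadgets}

The vertices outside the core will form one more class $V_0$. Let $I$ be the set of all indices $(i_0,\dots,i_t)$ with sum $r$, except the indices of the core edges. It depends only on $r$, and it contains $(0,r,0,\dots,0)$ and all indices with $i_0\geq1$. The degree vectors of a packing on typed vertices are those of the $r$-graph of its edges. When all edges have their indices in $I$, we regard these vectors as elements of $\bZ^I$.

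A \emph{gadget} is a packing on vertices of types $0,\dots,t$ such that
\begin{enumerate}[label={(G\arabic*)}]\itemsep0em
\item\label{g1} every edge has its index in $I$, and
\item\label{g2} every closed set containing an edge contains vertices of all the types $1,\dots,r$.
\end{enumerate}
Vertex-disjoint unions of gadgets are gadgets. Call a typed diamond \emph{admissible} if it satisfies \ref{g1} and has a tip of type $0$. For $\bi\in I$, let $A_\bi$ be the diamond with a spine of index $\bi$ and two tips of type $0$. It is admissible, because every edge other than the spine contains a tip.

Let $D$ be admissible and let $k\geq0$. Fix two vertices $y,y'$ of the spine of $D$, and let $T$ be the set of its other $r$ vertices. Take the chain on the sequence that lists $T$, then $r+2$ new vertices of type $0$, and finally $r$ new vertices of types $1,\dots,r$. Add $k$ copies of $D$ that share $T$, each with two new vertices of its own in place of $y,y'$. Denote the result by $K(D,k)$.

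\begin{lemma}\label{lem:gadget}
For every admissible $D$ and every $k\geq0$, the family $K(D,k)$ is a gadget.
\end{lemma}
\begin{proof}
The set $T$ contains both tips of $D$, so every edge of $D$ contains $y$ or $y'$. Hence $K(D,k)$ is a packing. The copies of $D$ satisfy \ref{g1}, and we check that every edge of the chain $D_1,\dots,D_{r+1}$ contains a vertex of type $0$. If $2j-1>r$, then $x_{2j-1}$ and $x_{2j}$ both have type $0$, and every edge of $D_j$ contains one of them. Otherwise $D_j$ lies within the first $2r+1$ positions. Each of its edges then contains a new vertex of type $0$ or equals $T$, which contains a tip of type $0$. This proves \ref{g1}.

A closed set containing an edge of a copy of $D$ contains $T$, which is an edge of the chain. A closed set containing an edge of the chain contains its last $r$ vertices. This proves \ref{g2}.
\end{proof}

Let $K^*$ be the vertex-disjoint union of $K(D,0)$ and $K(D,1)$ over all admissible diamonds $D$, taken up to isomorphism. Its edges have exactly the indices in $I$. Define
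\[
\Lambda=\Big\{\mathbf{x}\in\bZ^I\ \Big|\ \sum_{\bi\in I}x_\bi\equiv0\pmod{2r+1}\Big\}.
\]
The next lemma shows that the total number of edges is the only divisibility obstacle.

\begin{lemma}\label{lem:lattice}
\mbox{}
\begin{enumerate}[label={\rm (\alph*)}]\itemsep0em
\item\label{lat:a} If $\bi\in I$ and $\bj$ is a nonzero index with $\bj\leq\bi$ coordinatewise, then $\one_\bi$ is an integer combination of vectors $\deg_{K^*}(f)$ with $\ind(f)=\bj$.
\item\label{lat:b} The edge vectors of gadgets generate the group $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $A_\bi=(S;v,w)$. For $u\in S$, consider the diamond $B=(S-u+v;u,w)$. Each of its edges other than $S$ contains $v$ or $w$, so $B$ is admissible.

For \ref{lat:a}, choose $f\subseteq S$ of index $\bj$ and take $u\in f$. Put $\bz=\sum_{x\in S\setminus f}\one_{\ind(S-x+v)}$. Then $\deg_{A_\bi}(f)=\one_\bi+2\bz$. The edges of $B$ containing $u$ lie in the block $S+v$, so $\deg_B(f)=\one_\bi+\bz$. Thus
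\[
\one_\bi=2\deg_B(f)-\deg_{A_\bi}(f).
\]
For $D\in\{A_\bi,B\}$ we have $\deg_D(f)=\deg_{K(D,1)}(f)-\deg_{K(D,0)}(f)$, where the last term is omitted if $f$ is not contained in the vertex set of $K(D,0)$. As $f\neq\emptyset$, these terms are degree vectors in $K^*$ of sets of index $\bj$. This proves \ref{lat:a}.

For \ref{lat:b}, the generated group is contained in $\Lambda$, and it contains $\be(D)=\be(K(D,1))-\be(K(D,0))$ for every admissible $D$. Take any $u\in S$ and put $\bi'=\ind(S-u+v)\in I$. Let $\beta$ and $\beta'$ be the edge vectors of the complete $r$-graphs on $S+v$ and on $S-u+v+w$. Then
\[
\be(A_\bi)=2\beta-\one_\bi,\qquad \be(A_{\bi'})=2\beta'-\one_{\bi'},\qquad \be(B)=\beta+\beta'-\one_{\bi'}.
\]
Hence the group contains $2\be(B)-\be(A_\bi)-\be(A_{\bi'})=\one_\bi-\one_{\bi'}$. Replacing the vertices of $S$ one at a time by vertices of type $0$, we obtain $\one_\bi-\one_\bo$, where $\bo=(r,0,\dots,0)$. These vectors and $\be(A_\bo)=(2r+1)\one_\bo$ generate $\Lambda$.
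\end{proof}

We also need to use the edges of the various indices in the right proportions. If $V_1,\dots,V_t$ have about $\delta n$ vertices each, then there are about $w_\bi n^r$ sets of index $\bi$, where
\[
w_\bi=\frac{(1-t\delta)^{i_0}\,\delta^{r-i_0}}{i_0!\cdots i_t!}.
\]
Put $\bw=(w_\bi)_{\bi\in I}$.

\begin{lemma}\label{lem:cone}
There are $\delta\in(0,\frac1{2t})$ and gadgets $K_\bi$ for $\bi\in I$ with the following properties. Each $K_\bi$ has at least $2/\delta$ vertices and is the vertex-disjoint union of $K^*$ and another gadget. The vectors $\be(K_\bi)$ form a basis of $\bR^I$, and all coordinates of $\bw$ in this basis are positive.
\end{lemma}
\begin{proof}
The diamond $A_\bi$ has $1+2i_0$ edges of index $\bi$, and each of its other edges has $i_0+1$ vertices of type $0$. Ordering the indices by $i_0$, we see that the vectors $\be(A_\bi)$ form a triangular basis of $\bR^I$. Write $\bw=\sum_\bi\lambda_\bi\be(A_\bi)$. Then
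\[
(1+2i_0)\lambda_\bi=w_\bi-\sum_{\bj\in I:\ j_0=i_0-1}\lambda_\bj\,\be(A_\bj)_\bi.
\]
Induction on $i_0$ shows that, as $\delta\to0$,
\[
\lambda_\bi=\delta^{r-i_0}\left(\frac{1}{(1+2i_0)\,i_0!\cdots i_t!}+O(\delta)\right).
\]
Fix $\delta<\frac1{2t}$ so small that all $\lambda_\bi$ are positive. Let $K_\bi$ be the vertex-disjoint union of $K^*$ and $K(A_\bi,k)$. Then $\be(K_\bi)/k\to\be(A_\bi)$ as $k\to\infty$, so by continuity every sufficiently large $k$ works.
\end{proof}

\subsection{Uniform matroids}

We now assemble the representation.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:uniform}}]
By Lemma~\ref{lem:lower}, it suffices to construct a representation by circuits of the stated size. Throughout the proof, $r$ is fixed and $n\to\infty$.

Fix $\delta$ and the gadgets $K_\bi$ from Lemma~\ref{lem:cone}. Their edge vectors generate a subgroup $\Lambda'$ of finite index in $\Lambda$. By Lemma~\ref{lem:lattice}\ref{lat:b}, the edge vectors of gadgets generate $\Lambda/\Lambda'$. As this group is finite, each of its elements is a sum of these generators with nonnegative coefficients. Taking disjoint unions, we can therefore fix a finite list of gadgets whose edge vectors represent all cosets of $\Lambda'$ in $\Lambda$.

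By the prime number theorem, there is a prime $p=(\delta+o(1))n$. Partition $V$ into $V_0,\dots,V_t$ with $|V_1|=\dots=|V_t|=p$, and take the packing $\cP_1$ of Lemma~\ref{lem:core}. The $r$-sets it leaves uncovered are exactly those with index in $I$. We first set aside three small families of them.

First, let $\cP_2$ be the chain on a sequence that begins with $r$ or $r+1$ vertices of $V_1$, continues with all vertices of $V_0$, and ends with one further vertex from each of $V_1,\dots,V_r$. The length of the first part is chosen so that the total length has the parity of $r$. The last $r$ vertices do not form an edge, so every edge of $\cP_2$ meets $V_0$ or lies in $V_1$. Hence $\cP_2$ is a gadget. Moreover, every closed set containing $V_1$ contains $V_0$, and every vertex lies in $O(1)$ edges of $\cP_2$.

Second, let $b\in\{0,\dots,2r\}$ be the remainder of $\binom nr$ modulo $2r+1$. Take a diamond on vertices of $V_1$ not used by $\cP_2$. Let $\cE$ consist of none, one or both of its blocks, according as $b=0$, $1\leq b\leq r$ or $b>r$. Thus $|\cE|=\lceil2b/(2r+1)\rceil$. Let $L$ be a family of $b$ of the $r$-sets contained in members of $\cE$. If $b>0$, then at least one such $r$-set is not in $L$.

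Third, let $G'$ consist of the $r$-sets that are neither in $L$ nor edges of $\cP_1\cup\cP_2$. Their number is divisible by $2r+1$, so $\be(G')\in\Lambda$. Take the gadget of our list whose edge vector lies in $\be(G')+\Lambda'$, and map it into $V$ by a uniformly random type-preserving injection. The probability that the image uses one of the $O(n)$ edges of $\cP_2$ or $L$ is $O(n^{1-r})$. Hence $G'$ contains a copy $\cP_3$ of this gadget. Let $G$ be obtained from $G'$ by deleting the edges of $\cP_3$.

\begin{claim}\label{cl:decompose}
The edges of $G$ can be partitioned into copies of the gadgets $K_\bi$, $\bi\in I$.
\end{claim}
\begin{proof}
By the choice of $\cP_3$, there are integers $m_\bi$ with $\be(G)=\sum_\bi m_\bi\be(K_\bi)$. Each vertex lies in only $O(1)$ of the $r$-sets with index in $I$ that are missing from $G$. Hence $\be(G)/n^r\to\bw$, and by Lemma~\ref{lem:cone} each $m_\bi/n^r$ tends to a positive limit.

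Partition $G$ at random into $r$-graphs $G_\bi$, $\bi\in I$, by putting each edge of index $\bj$ into $G_\bi$ with probability
\[
\theta_{\bi\bj}=m_\bi\,\be(K_\bi)_\bj\big/\be(G)_\bj,
\]
independently of the other edges. Since $K_\bi$ has edges of every index in $I$, these probabilities exceed $2d$ for some constant $d>0$. Choose $\varepsilon$ and $s$ so that Theorem~\ref{thm:keevash} holds with this $d$ for each of the $r$-graphs of the gadgets $K_\bi$.

Let $\Omega$ be the event that $\be(G_\bi)=m_\bi\be(K_\bi)$ for all $\bi$. It says that $|I|$ independent multinomial random vectors equal their means, which are integral. By Stirling's formula, its probability is at least $n^{-O(1)}$. On $\Omega$ we have $d_\bj(G_\bi)=\theta_{\bi\bj}+o(1)$ for all $\bi,\bj\in I$.

Next fix $\bi$, a class $V_j$, and distinct $(r-1)$-sets $f_1,\dots,f_k$ with $k\leq s$. Put $\bj_l=\ind(f_l)+\bu_j$. If some $\bj_l$ is not in $I$, then both sides of \eqref{eq:typical} vanish for $G_\bi$. Otherwise, all but $O(1)$ vertices $v\in V_j$ lie outside $f_1\cup\dots\cup f_k$ and satisfy $f_l+v\in G$ for every $l$. The edges $f_l+v$ obtained from these vertices are all distinct. By the Chernoff bound, the left-hand side of \eqref{eq:typical} for $G_\bi$ is $(1\pm\varepsilon/2)|V_j|\prod_l\theta_{\bi\bj_l}$, except with probability exponentially small in $n$. There are only polynomially many such conditions. Hence some outcome in $\Omega$ satisfies all of them, and for this outcome every $G_\bi$ is $(\varepsilon,s)$-typical.

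It remains to check conditions (a)--(c) of Theorem~\ref{thm:keevash} for $G_\bi$ and $K_\bi$. Condition (a) holds because every class has at least $\delta n/2$ vertices, and (b) holds by the density estimate above. For $f=\emptyset$, condition (c) follows from $\Omega$. For $f\neq\emptyset$, the vector $\deg_{G_\bi}(f)$ is an integer combination of the vectors $\one_\bj$ with $\bj\in I$ and $\bj\geq\ind(f)$, so (c) follows from Lemma~\ref{lem:lattice}\ref{lat:a}. Thus each $G_\bi$ decomposes into copies of $K_\bi$.
\end{proof}

Let $\cD$ consist of $\cE$ and all blocks of $\cP_1$, $\cP_2$, $\cP_3$ and the gadgets of Claim~\ref{cl:decompose}. The diamonds of these packings cover each $r$-set outside $L$ exactly once and cover no member of $L$. Therefore
\[
|\cD|\leq\frac{2}{2r+1}\left(\binom nr-b\right)+\left\lceil\frac{2b}{2r+1}\right\rceil=\left\lceil\frac{2}{2r+1}\binom nr\right\rceil.
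\]

All members of $\cD$ have size $r+1$, so the sets of size less than $r$ are closed for $\cD$. Let $X$ be a closed set with $|X|\geq r$. If $X$ contains a member of $L$, then it contains all members of $\cE$. So in any case $X$ contains an $r$-set outside $L$. This is either a core edge or an edge of a gadget. In the latter case $X$ meets each of $V_1,\dots,V_r$ by \ref{g2}, so it again contains a core edge. Lemma~\ref{lem:core} now gives $V_1\cup\dots\cup V_t\subseteq X$, and the chain $\cP_2$ gives $V_0\subseteq X$. Hence $X=V$, which shows that $\Phi_\cD=h_\bM$.
\end{proof}

\subsection{MDS codes}

A linear code of length $n$ and dimension $r$ is \emph{MDS} if its minimum distance is $n-r+1$. A \emph{stopping set} of a parity-check matrix is a set of coordinates that meets the support of no row in exactly one element. The \emph{stopping redundancy}~\cite{SV} of a code is the least number of rows in a parity-check matrix having no nonempty stopping set smaller than the minimum distance. Stopping sets are the complements of the closed sets of the hypergraph of row supports, as noted in~\cite{Zhu}.

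The single-exclusion number $S(n,k)$ is the least number of $k$-subsets of an $n$-set such that, for every $Y$ with $1\leq|Y|\leq k+1$, one of them misses exactly one element of $Y$~\cite{HS,HSR}. Passing to complements gives $S(n,n-r-1)=|\bM|_C$.

\begin{corollary}\label{cor:mds}
Let $r\geq2$ and $n\geq n_0(r)$. Every MDS code of length $n$ and dimension $r$, over any field, has stopping redundancy
\[
S(n,n-r-1)=\left\lceil\frac{2}{2r+1}\binom nr\right\rceil.
\]
\end{corollary}
\begin{proof}
Every nonzero word of the dual code has weight at least $r+1$, and every $(r+1)$-set is the support of such a word. Hence a parity-check matrix with hypergraph of row supports $\cH$ has no nonempty stopping set of size at most $n-r$ if and only if $\Phi_\cH=h_\bM$. The lower bound thus follows from the second statement of Theorem~\ref{thm:uniform}.

For the upper bound, take a minimum family $\cD$ of circuits with $\Phi_\cD=h_\bM$, and choose one dual codeword supported on each of its members. Forward chaining from an $r$-set uses $n-r$ of these words, each with a nonzero coordinate outside the supports of the earlier ones. The chosen words therefore span the dual code, and so they form a parity-check matrix of the required kind.
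\end{proof}

%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:conclusions}
%%%%%%%%%%%%%%%%

We settled the two questions of~\cite{BBM}: recognizing matroid Horn functions is coNP-complete, and the counting bound for uniform matroids of fixed rank $r\geq2$ is attained on all sufficiently large ground sets. Each result leaves a case that our methods do not reach.

Recognition is easy when every clause has at most two literals. After deleting the closure of the empty set, condition \eqref{eq:exchange} then says that reachability in the digraph of implications is symmetric. Theorem~\ref{thm:recognition} covers clauses with four literals.

\begin{qu}
How hard is it to recognize matroid Horn functions among definite Horn CNFs with at most three literals in each clause?
\end{qu}

The threshold $n_0(r)$ comes from Theorem~\ref{thm:keevash} and is very large. Some restriction on $n$ is natural: when $n-r$ is fixed, $|\bM|_C$ is asymptotic to a Tur\'an number~\cite{HS,HSR}, so a formula for all $n$ and $r$ would determine the Tur\'an density of the complete $k$-graph on $k+1$ vertices.

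\begin{qu}
Can $n_0(r)$ in Theorem~\ref{thm:uniform} be taken to be polynomial in $r$?
\end{qu}

\end{document}
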